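\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bna}{\mathcal{B}_{N,\alpha}}
\newcommand{\Bna}{\overline{\mathcal{B}}_{N,\alpha}}
\newcommand{\Pnu}{P^{[\nu]}}
\newcommand{\Unu}{U^{[\nu]}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short count of monster potentials}
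\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti and Masoero showed that, at large momentum, the poles of the monster potentials of Bazhanov, Lukyanov and Zamolodchikov follow the roots of Wronskians of Hermite polynomials. We give a short proof of this theorem, in which one contour integral replaces their two limiting arguments.

We then make their count of monster potentials unconditional. For every $\alpha>0$ and every momentum there are at most $p(N)$ monster potentials with $N$ roots. If $\alpha\neq\frac52$, there are exactly $p(N)$ for all but finitely many momenta. This proves the Weak BLZ conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $N\geq1$ and a real number $\alpha>0$, and put $M=2\alpha+2$. Given a momentum $L\in\C$, the Bazhanov--Lukyanov--Zamolodchikov (BLZ) system \cite{BLZ} asks for distinct non-zero complex numbers $z_1,\dots,z_N$ such that
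\begin{equation}\label{eq:blz}
\sum_{j\neq k}\frac{z_k\big(z_k^2+(3+\alpha)(1+2\alpha)z_kz_j+\alpha(1+2\alpha)z_j^2\big)}{(z_k-z_j)^3}-\frac{\alpha z_k}{2M}+\Delta=0
\end{equation}
for $k=1,\dots,N$, where $\Delta=(4L+1-4\alpha^2)/(8M)$. A solution defines the polynomial $P(z)=\prod_k(z-z_k)$ and the \emph{monster potential}
\begin{equation}\label{eq:monster}
V_P(x)=V_G(x)-2\frac{d^2}{dx^2}\log P(x^M)\;,\qquad V_G(x)=\frac{L}{x^2}+x^{2\alpha}\;.
\end{equation}
The system expresses that, for $V=V_P$ and every $E\in\C$, the solutions of
\begin{equation}\label{eq:schr}
\psi''=(V-E)\psi
\end{equation}
are meromorphic at all poles $x\neq0$ of the potential.

These potentials were proposed in \cite{BLZ} to extend the ODE/IM correspondence of Dorey and Tateo \cite{DT} to the excited states of the Quantum KdV model, with $N$ the level and $\Delta$ the highest weight. The level $N$ of a Virasoro Verma module has dimension $p(N)$, the number of partitions of $N$. This leads to the following statement, in which solutions are counted up to permutations.

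\begin{conjecture}[Weak BLZ conjecture, \cite{CM}]\label{conj:weak}
The system \eqref{eq:blz} never has more than $p(N)$ solutions, and it has exactly $p(N)$ for generic $\alpha$ and $L$.
\end{conjecture}

The main theorem of Conti and Masoero \cite[Theorem 5.5]{CM} attaches a partition to each solution with $L$ large. They reduced Conjecture \ref{conj:weak} to the unique solvability of one perturbation series for each partition \cite[Conjectures 5.8 and 5.9]{CM}, and they studied these series case by case, for limiting roots of multiplicity at most $6$. Their later work on the Bethe equations \cite{CM2} relies on the same hypothesis. Felder and Veselov \cite{FV} computed the spectrum of the relevant Jacobian, which settles the partitions whose limiting roots are simple. For $\alpha=1$, Masoero and Ruzza \cite{MR} counted the monster potentials that arise from Darboux--Crum transformations. We know of no earlier proof of the conjecture for general $N$, and of no other proof of the main theorem of \cite{CM}.

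\subsection{Notation}
\begin{itemize}
\item $H_n(t)=(-1)^ne^{t^2}\frac{d^n}{dt^n}e^{-t^2}$ and $h_n=H_ne^{-t^2/2}$, so that $-h_n''+t^2h_n=(2n+1)h_n$.
\item For a partition $\nu=(\nu_1\geq\dots\geq\nu_r)$ of $N$ we put $n_i=\nu_{r+1-i}+i-1$. The polynomial $\Pnu$ is the monic multiple of the Wronskian $\Wr(H_{n_1},\dots,H_{n_r})$. Its degree is $\sum_i n_i-\binom r2=N$ and its roots are $v_1^{[\nu]},\dots,v_N^{[\nu]}$.
\item $\Unu=t^2-2(\log\Pnu)''$.
\item Monic polynomials of degree $N$ are identified with points of $\C^N$.
\end{itemize}

\begin{definition}[\cite{CM}]
$\bna\subset\C^{N+1}$ is the set of pairs $(P,L)$ given by solutions of \eqref{eq:blz}, and $\Bna$ is its closure. The potentials \eqref{eq:monster} with $(P,L)\in\Bna$ are called \emph{higher-state potentials}.
\end{definition}

\subsection{Main results and organisation of the paper}
There are two results.

A) We reprove the main theorem of \cite{CM} in full (Theorem \ref{thm:limit}). Any sequence in $\Bna$ with $L\to\infty$ splits into at most $p(N)$ subsequences. Along each of them, for one partition $\nu$,
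\begin{equation}\label{eq:asym}
z_k=\frac L\alpha+\frac{M^{3/4}}{\alpha}\,v_k^{[\nu]}\,L^{3/4}+o\big(|L|^{3/4}\big)\;,\qquad k=1,\dots,N\;,
\end{equation}
and the rescaled potentials converge to $\Unu$.\footnote{In the statement in \cite{CM} the exponent of $L$ is misprinted as $-\frac34$. The value $\frac34$ appears in Section 10 of that paper.}

In \cite{CM} one first shows that $\alpha z_k/L\to1$ and then, after a non-linear change of unknowns, that the rescaled roots are bounded. Each stage is an argument by contradiction with its own estimates on the interaction terms. We obtain instead the single inequality $|\alpha z_k-L|\leq C(1+|L|)^{3/4}$, valid for all $L$, by integrating $V_P^2$ along one contour. As in \cite{CM}, the limit is then identified by Oblomkov's classification for the harmonic oscillator.

B) We prove Conjecture \ref{conj:weak}, and for $\alpha\neq\frac52$ we prove that each partition labels exactly one branch of solutions at $L=\infty$ (Theorem \ref{thm:count}). All partitions are treated at once. We need no bound on the multiplicities of the roots of $\Pnu$, nor the conjecture recorded in \cite{FHV} that its non-zero roots are simple. For $\alpha=\frac52$ we prove the upper bound but not that it is attained.

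Sections \ref{sec:prelim} and \ref{sec:harm} recall standard facts. Result A) is proved in Sections \ref{sec:size} and \ref{sec:limit}, and it does not depend on what follows them. Sections \ref{sec:unique} and \ref{sec:exist} replace the case-by-case study of the perturbation series, and Section \ref{sec:count} completes the proof of B). No statement of \cite{CM} is used.

\section{Preliminary considerations}\label{sec:prelim}

A potential is \emph{monodromy-free} on a domain if, for every $E$, all solutions of \eqref{eq:schr} are meromorphic there.

\subsection*{Double poles}
Let $V=2s^{-2}+c_0+c_1s+\cdots$, where $s$ is the displacement from a pole. The indices of \eqref{eq:schr} are $-1$ and $2$. Insert $\psi=s^{-1}+a_0+a_1s+\cdots$. The order $s^{-2}$ forces $a_0=0$, the order $s^0$ then reads $c_1=0$, and every other order can be solved. Hence, for any given $E$, there are two independent Laurent series solutions if and only if $c_1=0$; compare \cite{DG}. Note that \emph{the residue of $V^2$ is $4c_1$}.

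Now let $P$ have distinct non-zero roots. Choose $x_k$ with $x_k^M=z_k$ and put $x=x_ky$, $\xi=y^M$ and $\xi_j=z_j/z_k$. Then $x_k^2V_P=V_0+W$, where
\begin{equation}\label{eq:local}
V_0=\frac L{y^2}+z_ky^{2\alpha}\;,\qquad
W=\frac2{y^2}\sum_{j=1}^N\left(\frac{M\xi}{\xi-\xi_j}+\frac{M^2\xi\,\xi_j}{(\xi-\xi_j)^2}\right)\;.
\end{equation}
At $y=1$ the coefficient $c_1$ receives $2\alpha z_k-2L$ from $V_0$ and $(4\alpha^2-1)/2$ from the term $j=k$ of $W$. From each term $j\neq k$ it receives $-4M$ times the $j$-th summand of \eqref{eq:blz}. Thus $c_1$ is $-4M$ times the left-hand side of \eqref{eq:blz}, which is how the system arises in \cite{BLZ}. These computations are formal, so they hold over any field containing $\C$.

\subsection*{Limits}
Suppose that potentials which are monodromy-free on a closed disc converge, uniformly on its boundary, to a potential whose only singularity in the disc is a double pole at the centre. By continuous dependence on the coefficients, the solutions of the limit equation are single-valued along the boundary. The pole is Fuchsian, so they are meromorphic: \emph{the limit is monodromy-free}. In particular, higher-state potentials are monodromy-free away from $x=0$.

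\section{Rational extensions of the harmonic oscillator}\label{sec:harm}

We use the following classification, in the form recalled in \cite[Section 2]{FV}.

\begin{theorem}[Oblomkov \cite{Ob}]\label{thm:obl}
Let $Q$ be a monic polynomial of degree $N$. The potential $t^2-2(\log Q)''$ is monodromy-free on $\C$ if and only if $Q=\Pnu$ for a partition $\nu$ of $N$. Different partitions give different polynomials.
\end{theorem}

\subsection*{Darboux--Crum transformations}
These are needed for result B) only. Let $f''=(U-E_0)f$ and $w=f'/f$. If $\psi''=(U-E)\psi$ and $\tilde\psi=\psi'-w\psi$, then
\begin{equation}\label{eq:darboux}
\psi'=w\psi+\tilde\psi\;,\qquad \tilde\psi'=-w\tilde\psi+(E_0-E)\psi\;.
\end{equation}
It follows that $\tilde\psi$ solves the equation with potential $U-2w'$ and the same $E$. The map $\psi\mapsto\tilde\psi$ is injective if $E\neq E_0$, and $1/f$ solves the new equation at $E=E_0$.

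Crum \cite{Crum} described the iteration. Take solutions $\phi_1,\dots,\phi_r$ for $U$ with distinct energies $E_1,\dots,E_r$, and put $\tau_0=1$ and $\tau_i=\Wr(\phi_1,\dots,\phi_i)$. The $i$-th transformation uses $f_i=\tau_i/\tau_{i-1}$, which is the image of $\phi_i$ under the preceding ones, and it leads to the potential $U_i=U-2(\log\tau_i)''$. These identities are algebraic, and they hold for formal Laurent series as well. The choice $U=t^2$, $\phi_i=h_{n_i}$ gives $U_r=\Unu+2r$.

\section{On the size of the solutions}\label{sec:size}

\begin{proposition}\label{pro:bound}
There is a constant $C$, depending only on $N$ and $\alpha$, such that for every $(P,L)\in\Bna$ each root $z_k$ of $P$ satisfies
\begin{equation}\label{eq:bound}
|\alpha z_k-L|\leq C\,(1+|L|)^{3/4}\;.
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume that $(P,L)\in\bna$. Fix $k$ and use the notation \eqref{eq:local}, with $y=\xi^{1/M}$ the principal branch on $|\xi-1|\leq\frac12$. All implied constants depend only on $N$ and $\alpha$.

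Let $0<\rho\leq\frac12$. One of the $N$ numbers $|\xi_j-1|$ is zero, so they cut $[0,\rho]$ into at most $N$ intervals. Let $\rho_0$ be the midpoint of the longest one. The circle $|\xi-1|=\rho_0$ stays at distance at least $\rho/(2N)$ from every $\xi_j$. Its image $\gamma$ in the $y$-plane has length $O(\rho)$, and $W=O(\rho^{-2})$ on $\gamma$.

Let $J$ be the set of indices of the poles $y_j=\xi_j^{1/M}$ inside $\gamma$; it contains $k$. By the BLZ system, $(V_0+W)^2$ has no residues. Moreover $V_0$ is holomorphic inside $\gamma$, and $W=2(y-y_j)^{-2}+O(1)$ near $y_j$. So the residue of $V_0W$ at $y_j$ is $2V_0'(y_j)=4y_j^{-3}(\alpha z_j-L)$, and
\begin{equation}\label{eq:contour}
16\pi i\sum_{j\in J}y_j^{-3}(\alpha z_j-L)=-\oint_\gamma W^2\,dy=O(\rho^{-3})\;.
\end{equation}
For $j\in J$ we have $|z_j-z_k|\leq\rho|z_k|$. Since $M>2$, we also have $\frac12\leq|y_j^{-3}|\leq3$ and $|\arg y_j^{-3}|\leq\frac\pi4$, whence $\big|\sum_{j\in J}y_j^{-3}\big|\geq\frac13$. Replacing each $z_j$ by $z_k$ in \eqref{eq:contour}, we get
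\[
|\alpha z_k-L|=O\big(\rho^{-3}+\rho|z_k|\big)\;.
\]
The choice $\rho=\frac12(1+|z_k|)^{-1/4}$ gives $|\alpha z_k-L|=O\big((1+|z_k|)^{3/4}\big)$. This implies first that $1+|z_k|=O(1+|L|)$, and then \eqref{eq:bound}.
\end{proof}

\begin{remark}
The idea of summing the equations over a cluster of roots, with weights $z_j^{-3/M}$, is due to Conti and Masoero \cite[Section 4]{CM}. The contour integral produces these weights by itself and leaves the size $\rho$ of the cluster free to be optimised.
\end{remark}

\section{The large momentum limit}\label{sec:limit}

We use the scaling of \cite{CM}. Choose values of $L^{1/4}$ and of $x_0=(L/\alpha)^{1/M}$, a critical point of $V_G$, and put
\[
\e=M^{-1/4}L^{-1/4}\;,\qquad x=x_0(1+\e t)\;,\qquad \widetilde E=x_0^2\e^2\big(E-V_G(x_0)\big)\;.
\]
Then $x^M=\frac L\alpha\big(1+M\e\,\zeta(t)\big)$, with
\[
\zeta(t)=\frac{(1+\e t)^M-1}{M\e}=t+\frac{M-1}{2}\,\e t^2+\cdots\;.
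\]
The \emph{rescaled polynomial} of $(P,L)$ is the monic polynomial $Q$ whose roots $\zeta_k$ are defined by
\begin{equation}\label{eq:zetak}
z_k=\frac L\alpha(1+M\e\,\zeta_k)=\frac L\alpha+\frac{M^{3/4}}{\alpha}\,\zeta_k\,L^{3/4}\;.
\end{equation}
In the variable $t$, equation \eqref{eq:schr} for $V_P$ has energy $\widetilde E$ and potential
\begin{equation}\label{eq:rescaled}
V(t;Q,\e)=U_G(t)-2\frac{d^2}{dt^2}\log Q\big(\zeta(t)\big)\;,
\end{equation}
where
\begin{equation}\label{eq:UG}
\begin{aligned}
U_G(t)&=\frac1{M\e^2}\left((1+\e t)^{-2}-1+\frac{(1+\e t)^{2\alpha}-1}{\alpha}\right)\\
&=t^2+\kappa\,\e t^3+\sum_{k\geq2}\kappa_k\,\e^kt^{k+2}\;,\qquad \kappa=\frac{2\alpha-5}{3}\;,
\end{aligned}
\end{equation}
and the $\kappa_k$ depend only on $\alpha$.

\begin{theorem}[{\cite[Theorem 5.5]{CM}}]\label{thm:limit}
Let $(P^{(n)},L^{(n)})\in\Bna$ with $L^{(n)}\to\infty$, and choose the fourth roots of $L^{(n)}$ in any way. The sequence splits into at most $p(N)$ subsequences, each attached to its own partition $\nu$ of $N$, along which:
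\begin{enumerate}
\item the rescaled polynomials $Q^{(n)}$ converge to $\Pnu$; equivalently, the suitably ordered roots of $P^{(n)}$ satisfy \eqref{eq:asym};
\item the potentials \eqref{eq:rescaled} converge to $\Unu$, uniformly on compact sets containing no root of $\Pnu$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:bound} and \eqref{eq:zetak}, the sequence $Q^{(n)}$ is bounded. As $\e\to0$ we have $\zeta(t)\to t$ and $U_G(t)\to t^2$, locally uniformly. So along any subsequence on which $Q^{(n)}\to Q$, the potentials \eqref{eq:rescaled} converge to $t^2-2(\log Q)''$, locally uniformly away from the roots of $Q$. The limit is monodromy-free by Section \ref{sec:prelim}, hence $Q=\Pnu$ for some $\nu$ by Theorem \ref{thm:obl}.

The distance from $Q^{(n)}$ to the finite set of the $\Pnu$ therefore tends to zero. It remains to sort the terms according to the nearest $\Pnu$; the finitely many terms whose partition occurs only finitely often may be put anywhere.
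\end{proof}

\section{Perturbation series. Uniqueness}\label{sec:unique}

Two branches of solutions with the same limit would produce an infinitesimal deformation of $\Unu$ that preserves trivial monodromy. We show that there is no such deformation.

\begin{definition}
Let $U$ be a rational potential, monodromy-free on $\C$. A rational function $g$ is \emph{admissible} for $U$ if it is bounded at infinity and $g\psi^2$ has no residues, for every $E$ and every solution of $\psi''=(U-E)\psi$.
\end{definition}

Admissible functions form a vector space. It contains the constants, because $\psi^2=(\psi'\,\de_E\psi-\psi\,\de_E\psi')'$.

\begin{lemma}\label{lem:rigid}
Every function admissible for $\Unu$ is constant.
\end{lemma}

\begin{proof}
We argue by induction along the Crum chain $U_0=t^2,\dots,U_r=\Unu+2r$ of Section \ref{sec:harm}. Its members are monodromy-free by Theorem \ref{thm:obl}.

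Let $g$ be admissible for $U_0$, and suppose it has a pole of order $d\geq1$ at $v$. Take $E=-k^2$, $\psi(v)=1$ and $\psi'(v)=k$. The $l$-th derivative of $\psi$ at $v$ is a monic polynomial of degree $l$ in $k$. Hence the residue of $g\psi^2$ at $v$ is a non-zero polynomial in $k$, of degree $d-1$, which is impossible. So $g$ has no poles and is constant.

For the step from $U_{i-1}$ to $U_i$, put $f=f_i$ and $w=f'/f$. The function $f$ is $e^{-t^2/2}$ times a rational function, so $w\sim-t$ at infinity. If $g$ is admissible for $U_i$, then $gf^{-2}$ is $e^{t^2}$ times a rational function, and it has no residues. By subtracting derivatives of the functions $(t-v)^{-l}e^{t^2}$ and $t^le^{t^2}$ (Hermite reduction), we can remove its poles and lower its degree to zero. Thus
\[
gf^{-2}=(bf^{-2})'+c\,e^{t^2}\;,\qquad b\in\C(t)\;,\quad c\in\C\;.
\]
Suppose that some admissible function is not constant. A suitable combination of it with $1$ is then an admissible $g\neq0$ with $c=0$, that is, $g=b'-2wb$. Since $g$ is bounded at infinity, $b=O(1/t)$, and so $g_0=b'+2wb$ is bounded at infinity too. For any solution $\psi$ for $U_{i-1}$, equation \eqref{eq:darboux} gives
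\[
\big((E_i-E)\,b\psi^2-b\tilde\psi^2\big)'=(E_i-E)\,g_0\psi^2-g\tilde\psi^2\;.
\]
Therefore $g_0\psi^2$ has no residues if $E\neq E_i$, and by continuity also if $E=E_i$. By induction, $g_0$ is constant.

Let $\Gamma$ be a horizontal line avoiding the poles of $b$ and the zeros of $\tau_1,\dots,\tau_r$. Equation \eqref{eq:darboux} also gives $(\psi\tilde\psi)'=\tilde\psi^2+(E_0-E)\psi^2$. Applying this to the successive images of $h_{n_i}$, we recover the known norm formula (see e.g.\ \cite{HHV})
\[
\int_\Gamma f^2\,dt=\prod_{l<i}(E_i-E_l)\int_{\mathbb R}h_{n_i}^2\,dt\neq0\;.
\]
Integrating $g_0f^2=(bf^2)'$ along $\Gamma$, we find $g_0=0$. Then $bf^2$ is constant. As $f^2$ is not rational, $b=0$ and $g=0$, a contradiction.
\end{proof}

Fix disjoint closed balls $\Omega_\nu\subset\C^N$ centred at the polynomials $\Pnu$.

\begin{proposition}\label{pro:unique}
For every sufficiently small $\e\neq0$, the rescaled polynomial of each higher-state potential lies in some $\Omega_\nu$, and no $\Omega_\nu$ contains two of them.
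\end{proposition}

\begin{proof}
The first claim follows from Theorem \ref{thm:limit}. If the second fails, there are $\e_n\to0$ and rescaled polynomials $Q_n\neq Q_n^*$ belonging to $\e_n$ and to one ball $\Omega_\nu$. Both sequences tend to $\Pnu$, again by Theorem \ref{thm:limit}. Write $Q_n^*-Q_n=\delta_nR_n$ with $\|R_n\|=1$, and pass to a subsequence on which $R_n\to R$. Then $R\neq0$ and $\deg R<N$. The corresponding potentials \eqref{eq:rescaled} satisfy
\[
\frac{V_n^*-V_n}{\delta_n}\longrightarrow g=-2\left(\frac R{\Pnu}\right)''\;,
\]
uniformly on a small circle about any root of $\Pnu$.

Let $\psi$ be a solution for $\Unu$. Let $\psi_n$ and $\psi_n^*$ be the solutions for $V_n$ and $V_n^*$ with the same energy, and the same Cauchy data at a point of the circle. They are single-valued on the circle, and
\[
(V_n^*-V_n)\,\psi_n\psi_n^*=\Wr(\psi_n,\psi_n^*)'\;.
\]
Divide by $\delta_n$, integrate along the circle and let $n\to\infty$. The result is $\oint g\psi^2\,dt=0$, so $g$ is admissible for $\Unu$. By Lemma \ref{lem:rigid}, $R/\Pnu$ is a polynomial. Hence $R=0$, a contradiction.
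\end{proof}

\section{Perturbation series. Existence}\label{sec:exist}

In this section $\e$ is a formal variable. We obtain \eqref{eq:rescaled} as the Crum transform of a perturbed harmonic oscillator, and we show that the cubic term splits every multiple root. We start with the latter mechanism.

Recall that the non-zero elements of an $r$-dimensional space of analytic germs at a point vanish to exactly $r$ different \emph{orders} $m_1<\dots<m_r$. The Wronskian of a basis vanishes to order $\sum_im_i-\binom r2$. We call a set of non-negative integers \emph{$a$-closed} if it contains $m-a$ whenever it contains some $m\geq a$. If the space is invariant under a differential operator of order $a$, with analytic coefficients and constant leading coefficient, then its set of orders is $a$-closed.

\begin{lemma}\label{lem:simple}
Let $\kappa\neq0$ and let $\{m_1<\dots<m_r\}$ be $2$-closed. Then
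\[
Y(y)=\Wr\big(e^{-\kappa\de_y^3/3}y^{m_1},\dots,e^{-\kappa\de_y^3/3}y^{m_r}\big)
\]
is a polynomial of degree $\sum_im_i-\binom r2$ with simple roots.
\end{lemma}

\begin{proof}
The leading term of $Y$ is the Wronskian of the monomials $y^{m_i}$, which gives the degree. The span of these monomials is invariant under $\de_y^2$ and $y\de_y$. Its image under $e^{-\kappa\de_y^3/3}$ is therefore invariant under $\de_y^2$ and $y\de_y-\kappa\de_y^3$. So at every point the set of orders of the image is both $2$-closed and $3$-closed. If $m$ is its largest element, it contains $0,1,\dots,m-2$. Hence it is $\{0,\dots,r-1\}$ or $\{0,\dots,r-2,r\}$, and $Y$ vanishes there to order at most one.
\end{proof}

\begin{proposition}\label{pro:exist}
Let $\alpha\neq\frac52$ and let $\F=\C((\eta))$, with $\e=\eta^3$ and $L=1/(M\e^4)$. For every partition $\nu$ of $N$, the system \eqref{eq:blz} has a solution in distinct non-zero elements of $\F$ whose rescaled polynomial is $\Pnu+O(\e)$.
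\end{proposition}

\begin{proof}
Write $\de=d/dt$ and $\mc H=-\de^2+t^2$. Let $\mc A_m$ be the span of the operators $t^a\de^b$ with $a+b\leq m$. It has the basis $(t-\de)^a(t+\de)^b$, $a+b\leq m$, which diagonalises $\ad\mc H$ with eigenvalues $2(a-b)$. Hence $\mc A_m$ is the direct sum of the kernel and the image of $\ad\mc H$, and the kernel acts diagonally on the functions $h_n$. Put
\[
\mc O=\Big\{\sum_{k\geq0}\e^kD_k:\ D_k\in\mc A_{3k}\Big\}\;,\qquad
\mc I=\Big\{\sum_{k\geq1}\e^kD_k:\ D_k\in\mc A_{3k-1}\Big\}\;.
\]
Then $\mc O$ is a ring and $\mc I$ is an ideal of it. Since $[\mc A_m,\mc A_l]\subset\mc A_{m+l-2}$, every commutator of elements of $\mc O$ lies in $\mc I$. Subscripts $k$ below denote coefficients of $\e^k$.

\smallskip
\emph{Step 1. Eigenfunctions.} Consider a potential
\begin{equation}\label{eq:seed}
U=t^2+\kappa\,\e t^3+\sum_{k\geq1}\e^ku_k(t)\;,\qquad u_k\in\C[t]\;,\quad \deg u_k<3k\;.
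\end{equation}
By \eqref{eq:UG}, $U_G$ has this form. We bring $-\de^2+U$ to its quantum Birkhoff normal form, a standard device (see e.g.\ \cite{CV}). The operator $G=\kappa\big(\frac12t\,\de\,t-\frac13\de^3\big)$ satisfies $[\mc H,G]=-\kappa t^3$. Expanding in iterated commutators, we see that the cubic term cancels and
\[
e^{-\e G}(-\de^2+U)\,e^{\e G}=\mc H+B\;,\qquad B\in\mc I\;.
\]
We now seek $T,K\in\mc I$ with $(\mc H+B)(1+T)=(1+T)(\mc H+K)$, that is,
\[
[\mc H,T]-K=TK-B-BT\;.
\]
At order $\e^k$ the right-hand side lies in $\mc A_{3k-1}$ and involves only lower orders of $T$ and $K$. So there is a unique solution with each $T_k$ in the image, and each $K_k$ in the kernel, of $\ad\mc H$. Put $\mc S=e^{\e G}(1+T)\in\mc O$. Then $\mc Sh_n$ is an eigenfunction of $-\de^2+U$, with eigenvalue $2n+1+O(\e)$.

\smallskip
\emph{Step 2. Choice of $U$.} An element of $\mc A_m$ raises by at most $m$ the degree of the polynomial factor in $\C[t]e^{-t^2/2}$. Hence, for a constant $c\neq0$,
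\[
\tau:=\Wr(\mc Sh_{n_1},\dots,\mc Sh_{n_r})=c\,e^{-rt^2/2}\sum_{k\geq0}\e^kq_k(t)\;,
\]
where $q_0=\Pnu$ and $q_k$ is a polynomial of degree at most $N+3k$. We factorise
\begin{equation}\label{eq:factor}
\sum_{k\geq0}\e^kq_k=e^{\sigma(t)}\,Q\big(\zeta(t)\big)\;,\qquad
\sigma=\sum_{k\geq1}\e^k\sigma_k\;,\quad Q=\Pnu+\sum_{k\geq1}\e^kQ_k\;,
\end{equation}
with polynomials $\sigma_k$ and $Q_k$ such that $\deg\sigma_k\leq3k$ and $\deg Q_k<N$. Indeed, at order $\e^k$ this equation says that $\sigma_k\Pnu+Q_k$ equals $q_k$ plus terms determined by lower orders. By induction those terms have degree at most $N+3k$, so Euclidean division by $\Pnu$ gives $\sigma_k$ and $Q_k$. The Crum transform of $U$ is
\[
U-2(\log\tau)''=U-2\sigma''+2r-2\de^2\log Q\big(\zeta(t)\big)\;.
\]

We claim that the $u_k$ can be chosen so that $U-2\sigma''=U_G$. At order $\e^k$ this requires $u_k-2\sigma_k''$ to be a given polynomial of degree less than $3k$. Adding to $u_k$ a polynomial $u$ of degree $d<3k$ does not affect lower orders. It adds $u$ to $B_k$, an element of $\mc A_d$ to $T_k$, a polynomial of degree at most $N+d$ to $q_k$, and a polynomial $\Lambda u$ of degree at most $d$ to $\sigma_k$. All of these are linear in $u$. The map $u\mapsto u-2(\Lambda u)''$ is unitriangular, hence bijective on polynomials of degree less than $3k$. Since $\deg\sigma_k''<3k$, the claim follows by induction on $k$. With this choice,
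\begin{equation}\label{eq:crum}
U-2(\log\tau)''=V(t;Q,\e)+2r\;.
\end{equation}

\smallskip
\emph{Step 3. The roots are distinct.} Let $v$ be a root of $\Pnu$ of multiplicity $\mu$, and put $s=t-v$. The span of $h_{n_1},\dots,h_{n_r}$ has a basis of the form $s^{m_i}+O(s^{m_i+1})$ with distinct $m_i$, and $\mu=\sum_im_i-\binom r2$. The span is invariant under $\mc H$, so the set of the $m_i$ is $2$-closed.

In $\C[[s,\e]]$ give $s$ weight $1$ and $\e$ weight $3$. The operator $\e\de^3$ preserves weights, while $\e\,t\,\de\,t$ and all elements of $\mc I$ strictly raise them. So the part of lowest weight of $\mc S\big(s^{m_i}+O(s^{m_i+1})\big)$ is $e^{-\kappa\e\de^3/3}s^{m_i}$. We take the Wronskian and substitute $s=\eta y$, $\e=\eta^3$. Up to a non-zero constant factor, this gives
\begin{equation}\label{eq:YV}
\tau=\eta^\mu\big(Y(y)+O(\eta)\big)\qquad\text{in }\C[y][[\eta]]\;,
\end{equation}
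with $Y$ as in Lemma \ref{lem:simple}. As $\kappa\neq0$, the polynomial $Y$ has $\mu$ simple roots. By Hensel's lemma they lift to $\mu$ distinct zeros $t=v+O(\eta)$ of $\tau$.

Letting $v$ vary, we find $N$ distinct zeros $t_1,\dots,t_N\in\C[[\eta]]$ of $\tau$. We have $\zeta(t_k)-\zeta(t_j)=(t_k-t_j)(1+O(\e))$. So by \eqref{eq:factor} the elements $\zeta_k=\zeta(t_k)$ are the $N$ roots of $Q$, and they are simple. The elements $z_k\in\F$ given by \eqref{eq:zetak} are distinct and non-zero.

\smallskip
\emph{Step 4. The BLZ system.} Expand in powers of $t-t_k$ over $\F$. The potential $U$ is regular at $t_k$, so it has two independent power series solutions for every energy. Take an energy different from the $r$ eigenvalues used in $\tau$. The Crum transformation then yields two independent Laurent series solutions for the potential \eqref{eq:crum}. By Section \ref{sec:prelim}, its coefficient $c_1$ at $t_k$ vanishes. In the affine variable $y=(1+\e t)/(1+\e t_k)$, this potential is $V_0+W$ of \eqref{eq:local}, up to a non-zero factor and an additive constant. Hence $c_1=0$ is the $k$-th equation of \eqref{eq:blz}.
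\end{proof}

\section{Proof of the Weak BLZ conjecture}\label{sec:count}

\begin{theorem}\label{thm:count}
Fix $N\geq1$ and $\alpha>0$.
\begin{enumerate}
\item For every $L\in\C$ there are at most $p(N)$ higher-state potentials. For all but finitely many $L$, each of them is a monster potential.
\item If $\alpha\neq\frac52$, there are exactly $p(N)$ monster potentials for all but finitely many $L$.
\item If $\alpha\neq\frac52$, then for each partition $\nu$ and each small $\e\neq0$ exactly one monster potential has its rescaled polynomial in $\Omega_\nu$. This polynomial is holomorphic in $\e$, and it extends holomorphically to $\e=0$ with value $\Pnu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\bna$ is constructible, so $\Bna$ is an affine algebraic set. By Proposition \ref{pro:bound} its projection to the $L$-line is proper. The fibres are compact algebraic subsets of $\C^N$, hence finite. Moreover $\bna$ has no isolated points, being locally defined by $N$ equations in $N+1$ unknowns. Thus $\Bna$ is empty or of pure dimension one, $\Bna\setminus\bna$ is finite, and the projection is a branched covering of some degree $d\geq0$. Every fibre has at most $d$ points, and all but finitely many fibres have exactly $d$. Proposition \ref{pro:unique} gives $d\leq p(N)$, which proves (1).

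Let $\alpha\neq\frac52$. Proposition \ref{pro:exist} gives $p(N)$ solutions over $\F$ with the same $L$. Their polynomials $P$ are different, because the $\Pnu$ are. Consider the $\C$-subalgebra of $\F$ generated by $L$, by the roots $z_k$ of all these solutions, and by the inverses of the following non-zero elements: the roots, the differences of roots within each solution, and one non-zero coefficient of the difference of any two of the polynomials. By the Nullstellensatz, this finitely generated algebra has a $\C$-algebra homomorphism to $\C$. We obtain a complex value of $L$ with $p(N)$ different monster potentials. Hence $d=p(N)$, which proves (2).

For large $|L|$ the covering is unbranched, so the $p(N)$ rescaled polynomials are locally holomorphic in $\e$. By Proposition \ref{pro:unique}, each ball $\Omega_\nu$ contains exactly one of them, which is therefore single-valued. It tends to $\Pnu$ by Theorem \ref{thm:limit}, so its singularity at $\e=0$ is removable. This proves (3).
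\end{proof}

Parts (1) and (2) contain Conjecture \ref{conj:weak}. Part (3) gives Conjectures 5.8 and 5.9 of \cite{CM} for $\alpha\neq\frac52$.

\section{Concluding remarks}

The polynomials $Y$ of Lemma \ref{lem:simple} are, up to scaling, the Yablonskii--Vorob'ev polynomials in the Wronskian form of \cite{KO}. The simplicity of their roots is known \cite{FOU}; we included a direct proof because it is short. Formula \eqref{eq:YV} says that a multiple root of $\Pnu$ opens into a Yablonskii--Vorob'ev pattern of size $\e^{1/3}$, as also happens for lumps of the KP equation \cite{YY}. For multiplicities $3$ and $6$, $Y$ is proportional to $y^3+\kappa$ and to $y^6+5\kappa y^3-5\kappa^2$. These reproduce the leading terms found in \cite[Section 7]{CM}.

When $\alpha=\frac52$ the coefficient $\kappa$ vanishes. Theorem \ref{thm:limit} and Theorem \ref{thm:count}(1) still hold. The proof of Proposition \ref{pro:exist} still applies to every partition for which $\Pnu$ has simple roots, since $Y$ then has degree one. For the other partitions, higher orders decide whether the roots separate, and we have not shown that they do. For this single value of $\alpha$, the equality $d=p(N)$ remains conditional, as it is in \cite{CM}.

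Finally, we have dealt only with the poles of the monster potentials and with their number. The spectral asymptotics sketched in \cite{CM}, and the comparison with the Bethe equations made in \cite{CM2}, are not treated here.

\end{document}
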